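\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{condition}[proposition]{Condition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title{Quenched Moderate Deviations and Heat Kernel Asymptotics for Superdiffusion in Critically Correlated Random Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Brownian particle in an incompressible random drift with log-correlated stream matrix, such as the curl of the planar Gaussian free field. Its displacement at time $t$ is typically of order $t^{1/2}(\log t)^{1/4}$. We find the exact exponential cost of every larger displacement, up to the ballistic scale. For almost every environment, a displacement $r$ has probability $\exp\{-(1+o(1))r^{2}/(4t\sqrt{2c_*\log (t/r)})\}$, where $c_*$ is the strength of the disorder. We prove a sample path large deviations principle in this whole range, both quenched and averaged, and we obtain the corresponding pointwise asymptotics of the heat kernel. Strassen's law of the iterated logarithm follows, with an explicit constant.
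\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $d\geq2$ and $0<\nu\leq1$, and let $X=\{X_t,\,t\geq0\}$ be the $\R^d$-valued solution of the stochastic differential equation
\begin{equation}\label{Eq:Main}
dX_t=b(X_t)\,dt+\sqrt{2\nu}\,dW_t .
\end{equation}
Here $W$ is a standard Wiener process, and $b=\nabla\cdot k$ is a stationary divergence-free random field whose antisymmetric stream matrix $k$ is log-correlated. The main example is the curl of the mollified Gaussian free field in the plane. For a fixed realization of $b$, we write $P_x$ for the law of $X$ started at $x$, and $p_t(x,y)$ for its transition density.

Equation (\ref{Eq:Main}) describes a tracer in a steady flow on the border between diffusive and superdiffusive transport. Eddies of all sizes contribute to the spreading, and on a large length scale $\ell$ the particle has the effective diffusivity
\begin{equation}\label{Eq:D}
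D(\ell)=(2c_*\log \ell)^{1/2},
\end{equation}
where $c_*>0$ depends only on the law of $k$. Our aim is to find the probability of displacements that are much larger than the typical ones. We prove that, for almost every environment,
\begin{equation}\label{Eq:Informal}
\log P_0\left(|X_t|\geq r\right)\sim-\frac{r^2}{4t\,D(t/r)}
\qquad\text{whenever}\qquad t^{1/2}(\log t)^{1/4}\ll r\ll t .
\end{equation}

The growth $t\sqrt{\log t}$ of the mean square displacement was predicted by renormalization group arguments, see \cite{FFQSS,BG}. For the planar Gaussian free field, superdiffusivity was proved in \cite{TV}. The predicted order was obtained in \cite{CHT} up to iterated logarithms, and in \cite{CMOW} up to constants. These results are averaged over the environment. Armstrong, Bou-Rabee and Kuusi \cite{ABK} then proved quantitative homogenization with the diffusivity (\ref{Eq:D}) in every dimension. They deduced a quenched invariance principle and the exact asymptotics of the second moment. See \cite{ABK2} for flows with stronger correlations. These limit theorems describe displacements of the typical size. To our knowledge, the exponential rate in (\ref{Eq:Informal}) has not been identified on any explicit larger scale, and the law of the iterated logarithm for (\ref{Eq:Main}) has remained open.

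More is known when the effective diffusivity is finite. In periodic media, if the scale of the medium is small enough compared with the noise, the action functional is that of the homogenized equation \cite{Baldi,FS}. The corresponding long time asymptotics of the heat kernel are due to Norris \cite{Norris}. For bounded stationary ergodic drifts, quenched large deviations on the ballistic scale follow from \cite{KRV,LS}, with a rate function that is not explicit. For divergence-free drifts, two-sided Gaussian bounds hold when $k$ is bounded \cite{Osada} or belongs to BMO \cite{QX}, and small time asymptotics are studied in \cite{FZ}.

None of these results applies to (\ref{Eq:Main}), which has no single homogenized equation. The action functional turns out to be the homogenized one, but with the diffusivity of the scale $t/r$. Up to a logarithmic factor, this is the length over which the rare event has a cost of order one. In particular, extrapolating the central limit theorem gives the wrong constant in the exponent for $r=t^{\theta}$ with any $\theta\in(1/2,1)$.

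The difficulty is that the particle has to cross many blocks of this length. The available bound on the probability that homogenization fails in a block decays more slowly than any power of its size. The failures are dependent at all distances, and their number may be arbitrarily large compared with the size of a block. For the upper bound, we show that no path can save a significant distance by using the bad blocks. The dependence is handled by a stability estimate, which attributes each failure to one of a family of independent fields. For the lower bound, we cross the bad blocks by means of a Nash-type estimate whose exponent is polynomial in the ellipticity ratio. That ratio is only logarithmic in the scale, so the total cost is negligible. The homogenization theorem of \cite{ABK} is the essential input for both bounds.

One reason to study these probabilities is that the leading edge of a cloud of tracers is governed by the tails of $p_t$. Another is that they determine the almost sure growth of a single trajectory. In the curl of the planar Gaussian free field, for example, we obtain
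\[
\limsup_{t\to\infty}\frac{|X_t|}{t^{1/2}(\log t)^{1/4}(\log\log t)^{1/2}}=\left(\frac4\pi\right)^{1/4}\qquad\text{almost surely.}
\]

Section \ref{S:Assumptions} contains the assumptions and the known results that we use, and Section \ref{S:MainResults} states the theorems. In Section \ref{S:Local} we analyze one block and the geometry of the bad blocks. The two basic bounds are proved in Section \ref{S:Bounds}, and the theorems are derived from them in Sections \ref{S:ProofLDP} and \ref{S:ProofLIL}. The Nash-type estimate is proved in Appendix \ref{S:Nash}.

\section{Assumptions, notation and known results}\label{S:Assumptions}

We write $\PP$ and $\EE$ for probability and expectation with respect to the environment. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$, $\nu$ and $\PP$. The following is the standing assumption of \cite{ABK}, and it is in force throughout.

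\begin{condition}\label{A:Field}
Let $j_0,j_1,\ldots$ be independent stationary random fields on $\R^d$, with values in the antisymmetric $d\times d$ matrices, that have the following properties.
\begin{enumerate}
\item The range of dependence of $j_n$ is $3^n\sqrt d$.
\item Almost surely $j_n\in C^{1,1}_{\mathrm{loc}}$. With supremum norms taken over $(-3^n/2,3^n/2)^d$,
\[
\PP\left(\|j_n\|+\sqrt d\,3^n\|\nabla j_n\|+d\,9^n\|\nabla^2j_n\|>u\right)\leq e^{-u^2},\qquad u\geq1 .
\]
\item The law of $(j_n)_{n\geq0}$ is invariant under $j_n\mapsto-j_n$, and under $j_n\mapsto O^Tj_n(O\,\cdot)O$ for every signed permutation matrix $O$.
\item There are $c_*,C_*\in(0,\infty)$ such that, for all $n<m$ and all unit vectors $e$,
\[
\bigg|\,\EE\Big|\nabla\Delta^{-1}\Big(\nabla\cdot\sum_{l=n+1}^m j_le\Big)(0)\Big|^2-c_*(m-n)\log3\,\bigg|\leq C_* .
\]
\end{enumerate}
\end{condition}

We set $k=\sum_{n\geq0}(j_n-j_n(0))$ and $b=\nabla\cdot k$, that is, $b_l=\sum_i\partial_ik_{il}$. Almost surely $b$ is locally Lipschitz and (\ref{Eq:Main}) does not explode. The generator of $X$ is
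\[
\nu\Delta+b\cdot\nabla=\nabla\cdot(\nu I+k)\nabla .
\]
It does not change when a constant antisymmetric matrix is added to $k$.

\begin{example}
Let $d=2$ and $b=\nabla^{\perp}(H*\zeta)$, where $H$ is the standard Gaussian free field and $\zeta$ is a smooth, nonnegative, compactly supported radial mollifier. By \cite{ABK}, this model falls under Condition \ref{A:Field} after a deterministic normalization and a linear change of time. Our theorems are invariant under this change. They therefore hold for the original model, with $c_*=1/(4\pi)$.
\end{example}

Since $b$ is divergence-free, $p_t(x,y)=p^*_t(y,x)$, where $p^*$ is the transition density for the drift $-b$. The antisymmetric part of the coefficients does not contribute to the $L^2$ energy, so Nash's argument \cite{Nash} gives
\begin{equation}\label{Eq:NashUpper}
p_t(x,y)\leq C(d)\,(\nu t)^{-d/2}.
\end{equation}
Both facts also hold for the process killed on leaving a ball.

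Next we introduce the rescaled processes. For an integer $m\geq1$, put $D_m=D(3^m)$ and
\[
X^m_t=3^{-m}X_{9^mt/D_m},\qquad \kappa_m=\nu/D_m,\qquad k_m(x)=k(3^mx)/D_m .
\]
The generator of $X^m$ is $A_m=\nabla\cdot(\kappa_mI+k_m)\nabla$. Note that $D_m$ is of order $m^{1/2}$.

\begin{definition}
Let $\rho=4+\sqrt d$, and let $A=\kappa\Delta+f\cdot\nabla$ with $\kappa>0$ and $f$ locally Lipschitz. For a polynomial $\phi$ of degree at most two, let $u_\phi\in C^2(\bar B_\rho)$ solve
\[
Au_\phi=\Delta\phi\ \text{ in }B_\rho,\qquad u_\phi=\phi\ \text{ on }\partial B_\rho .
\]
The homogenization error $\err(A)$ is the maximum of $\|u_\phi-\phi\|_{L^\infty(B_\rho)}$ over the monomials $\phi=x_i$ and $\phi=x_ix_l$. For $z\in\R^d$, we let $\err_z(A)$ be the same quantity with $f$ replaced by $f(z+\cdot)$.
\end{definition}

We need the following special case of \cite[Theorem B]{ABK}. In the notation of that theorem, it is obtained with $\alpha=\beta=1/4$, $U=B_\rho$, $\eps=3^{-m}$, $f=-\Delta\phi$ and $g=\phi$.

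\begin{proposition}[\cite{ABK}]\label{P:ABK}
There is $C<\infty$ such that, for all $m\geq1$,
\[
\PP\left(\err(A_m)>Cm^{-1/4}\right)\leq C\exp\left(-m^{1/4}/C\right).
\]
\end{proposition}

By stationarity, the same bound holds for $\err_z(A_m)$ for each $z\in\R^d$.

\section{Main results}\label{S:MainResults}

For $T>R>0$ we define
\[
S(T,R)=\frac{R^2}{T\,D(T/R)}=\frac{R^2}{T\sqrt{2c_*\log(T/R)}} .
\]
The first theorem gives the tails and the heat kernel.

\begin{theorem}\label{T:Tails}
Assume Condition \ref{A:Field}. There is $\gamma_0=\gamma_0(d)$ such that, for almost every environment and every $\eta>0$, there is $S_0<\infty$ with the following properties.
\begin{enumerate}
\item If $t/r\geq S_0$ and $S(t,r)\geq S_0$, then
\[
e^{-(1+\eta)S(t,r)/4}\leq P_0(|X_t|\geq r)\leq P_0\Big(\sup_{s\leq t}|X_s|\geq r\Big)\leq e^{-(1-\eta)S(t,r)/4}.
\]
\item If $t\geq S_0$ and $t^{1/2}(\log t)^{\gamma_0}\leq|x|\leq t/S_0$, then
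\[
e^{-(1+\eta)S(t,|x|)/4}\leq p_t(0,x)\leq e^{-(1-\eta)S(t,|x|)/4}.
\]
\end{enumerate}
\end{theorem}

For the statement on path space, let $\mathcal C_0$ be the space of continuous functions $\phi:[0,1]\to\R^d$ with $\phi(0)=0$, equipped with the supremum norm. Define
\[
I(\phi)=\begin{cases}\frac14\int_0^1|\dot\phi(s)|^2ds&\text{if $\phi$ is absolutely continuous,}\\ +\infty&\text{otherwise.}\end{cases}
\]
The level sets of $I$ are compact.

\begin{definition}
A sequence $(T_n,R_n)$ is moderate if $T_n/R_n\to\infty$ and $S_n=S(T_n,R_n)\to\infty$. Probability measures $\pi_n$ on $\mathcal C_0$ satisfy the large deviations principle with speed $S_n$ and action functional $I$ if, for every Borel set $\Gamma$,
\[
-\inf_{\Gamma^\circ}I\leq\liminf_{n\to\infty}\frac{\log\pi_n(\Gamma)}{S_n}\leq\limsup_{n\to\infty}\frac{\log\pi_n(\Gamma)}{S_n}\leq-\inf_{\bar\Gamma}I .
\]
\end{definition}

A sequence is moderate exactly when $T_n\to\infty$ and $T_n^{1/2}(\log T_n)^{1/4}\ll R_n\ll T_n$.

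\begin{theorem}\label{T:LDP}
Assume Condition \ref{A:Field}. For a moderate sequence, put $\xi_n(s)=(X_{sT_n}-X_0)/R_n$, $0\leq s\leq1$.
\begin{enumerate}
\item Almost every environment has the following property. For every moderate sequence and all starting points $x_n$ with $\sup_n|x_n|/R_n<\infty$, the laws of $\xi_n$ under $P_{x_n}$ satisfy the large deviations principle with speed $S_n$ and action functional $I$.
\item For every moderate sequence, the laws of $\xi_n$ under the averaged measure $\EE[P_0(\cdot)]$ satisfy the same large deviations principle.
\end{enumerate}
\end{theorem}

The speed $S_n$ may diverge arbitrarily slowly. This is what allows us to deduce the functional law of the iterated logarithm. For large $T$, let
\[
R(T)=2c_*^{1/4}\,T^{1/2}(\log T)^{1/4}(\log\log T)^{1/2}.
\]

\begin{theorem}\label{T:LIL}
Assume Condition \ref{A:Field}. For almost every environment, the following holds $P_0$-almost surely. As $T\to\infty$, the paths $s\mapsto X_{sT}/R(T)$ are relatively compact in $\mathcal C_0$, and their set of limit points is
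\[
\mathcal K=\Big\{\phi\in\mathcal C_0:\ \phi\text{ is absolutely continuous and }\int_0^1|\dot\phi(s)|^2ds\leq1\Big\}.
\]
In particular, $\limsup_{T\to\infty}|X_T|/R(T)=1$.
\end{theorem}

None of the limits depends on $\nu$. Two cases of Theorem \ref{T:Tails} show the role of the scale $t/r$. If $|x|=t^\theta$ with $1/2<\theta<1$, then
\[
\log p_t(0,x)\sim-\frac{t^{2\theta-1}}{4\sqrt{2(1-\theta)c_*\log t}} .
\]
The diffusivity here is $\sqrt{2(1-\theta)}$ times the one in the central limit theorem. At the ballistic end, the upper and lower limits of $-t^{-1}\log p_t(0,tv)$ as $t\to\infty$ are both
\[
(1+o(1))\frac{|v|^2}{4\sqrt{2c_*\log(1/|v|)}}\qquad\text{as }v\to0 .
\]
Thus the cost of a small nonzero velocity is positive, but of smaller order than $|v|^2$.

\section{Local homogenization and the geometry of bad cubes}\label{S:Local}

\subsection{Two deterministic lemmas}

The first lemma says that the homogenization error is stable under drifts that are small compared with $\sqrt\kappa$.

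\begin{lemma}\label{L:Stability}
There are $\theta_0,C\in(0,\infty)$, depending only on $d$, with the following property. Let $A=\kappa\Delta+f\cdot\nabla$ satisfy $\err(A)\leq1$. Let $A'=A+v\cdot\nabla$, where $v$ is locally Lipschitz and $|v|\leq\theta\sqrt\kappa$ in $B_\rho$ for some $0<\theta\leq\theta_0$. Then $\err(A')\leq\err(A)+C\theta$.
\end{lemma}

\begin{proof}
Fix a monomial $\phi$, and let $u$ and $u'$ be the corresponding solutions for $A$ and $A'$. Then $|u|\leq C$, and we may assume that $2\theta|u|\leq1$. We have
\[
A'(u\pm\theta u^2)=(1\pm2\theta u)(\Delta\phi+v\cdot\nabla u)\pm2\theta\kappa|\nabla u|^2 .
\]
Since $2|v\cdot\nabla u|\leq2\theta\sqrt\kappa|\nabla u|\leq2\theta\kappa|\nabla u|^2+\theta/2$, it follows that
\begin{equation}\label{Eq:Barrier}
A'(u+\theta u^2)\geq\Delta\phi-C\theta,\qquad A'(u-\theta u^2)\leq\Delta\phi+C\theta .
\end{equation}
For $\phi=x_1^2$ and small $\theta_0$, the first inequality provides a function $g$ with $|g|\leq C$ and $A'g\geq1$. For general $\phi$, (\ref{Eq:Barrier}) then shows that $u+\theta u^2+C\theta g-u'$ is a subsolution for $A'$, and that $u-\theta u^2-C\theta g-u'$ is a supersolution. Both are $O(\theta)$ on $\partial B_\rho$. The maximum principle gives $|u-u'|\leq C\theta$.
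\end{proof}

The second lemma turns a small error into estimates for the diffusion, uniformly in the starting point.

\begin{lemma}\label{L:Block}
For each $\eps\in(0,1/4)$ there is $K_0\geq1$ such that, for every $K_1\geq K_0$, there is $\delta>0$ with the following property. Let $Y$ be a diffusion with generator $A=\kappa\Delta+f\cdot\nabla$, started at $x$. Suppose that $\err_z(A)\leq\delta$ for some $z$ with $|x-z|\leq\sqrt d$. Let $\sigma$ be the exit time of $Y$ from $B(x,1)$. Then
\begin{align}
E\,e^{-\lambda\sigma}&\leq e^{-(1-\eps)\sqrt\lambda}&&\text{if }K_0\leq\sqrt\lambda\leq K_1,\label{Eq:BlockUpper}\\
P(|Y_s-y|<\eps)&\geq\tfrac14\,e^{-|x-y|^2/(4s)}&&\text{if }K_0\leq1/s\leq K_1\text{ and }|x-y|\leq2.\label{Eq:BlockLower}
\end{align}
\end{lemma}

\begin{proof}
We may take $z=0$ and $\delta\leq1$. Let $\tau$ be the exit time of $Y$ from $B_\rho$. Let $u_i$ and $u_{il}$ be the solutions associated with the polynomials $y\mapsto(y-x)_i$ and $y\mapsto(y-x)_i(y-x)_l$. By linearity, they are within $C\delta$ of these polynomials. The processes
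\[
Z^i_t=u_i(Y_{t\wedge\tau})-u_i(x)\qquad\text{and}\qquad u_{il}(Y_{t\wedge\tau})-2\cdot1_{\{i=l\}}(t\wedge\tau)
\]
are martingales. Hence $E\tau\leq C$ and $E\langle Z^i\rangle_\infty\leq C$. The process $r_t=Z^i_tZ^l_t-u_{il}(Y_{t\wedge\tau})$ is bounded by $C\delta$. It can be written as $r=r_0+U+V$, where $U$ is a continuous martingale and
\[
V_t=\langle Z^i,Z^l\rangle_t-2\cdot1_{\{i=l\}}(t\wedge\tau).
\]
It\^o's formula for $r^2$ gives
\[
E\langle U\rangle_\infty\leq C\delta^2+C\delta\,E\int_0^\infty|dV|\leq C\delta .
\]
Therefore $E\sup_t|V_t|^2\leq C\delta$.

Continue $Y$ and $Z$ after time $\tau$ by the increments of an independent copy of $\sqrt2\,W$. Consider any sequence of operators and starting points along which $\delta\to0$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the continued process $Z$ converges in law to $\sqrt2\,W$. So does the continued process $Y-x$, which is within $C\delta$ of it.

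For the limit process, the Laplace transform of the exit time from $B_1$ is the reciprocal of the average of $e^{\sqrt\lambda\,y_1}$ over the unit sphere. It is at most $e^{-(1-\eps/2)\sqrt\lambda}$ for large $\lambda$. Also, by the Cameron--Martin formula and symmetry, for all $w\in\R^d$ and all $s$ that are small in terms of $\eps$,
\[
P\Big(\sup_{t\leq s}\big|\sqrt2\,W_t-tw/s\big|<\eps\Big)\geq e^{-|w|^2/(4s)}P\Big(\sup_{t\leq s}|\sqrt2\,W_t|<\eps\Big)\geq\tfrac12e^{-|w|^2/(4s)} .
\]
These two estimates determine $K_0$. If $|w|\leq2$, the last event confines the path to $B_3$. Since $B(x,3)\subset B_\rho$, the continuation after $\tau$ plays no role in either estimate.

The parameters $\lambda$, $s$ and $w=y-x$ range over compact sets. If no $\delta$ had the required property, we could take a sequence of counterexamples along which $\delta\to0$ and these parameters converge. Weak convergence would then contradict one of the two estimates for $\sqrt2\,W$.
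\end{proof}

\subsection{Bad cubes}

A cube of generation $i\geq0$ is a set $Q=3^i(z+[-\frac12,\frac12]^d)$ with $z\in\mathbb Z^d$. Its side is $\ell(Q)=3^i$. It is contained in exactly one cube of each higher generation. Let $A_m^\flat$ be the operator obtained from $A_m$ by replacing $k$ with $j_0+\cdots+j_m$. Put
\[
\delta_m=m^{-1/8},\qquad q_m=\exp(-m^{1/9}).
\]

\begin{definition}
Fix $m$. A cube of generation $0$ with center $z$ is bad if $\err_z(A^\flat_m)>\delta_m$. A cube $Q$ of generation $i\geq1$ is bad if
\[
\sup_{x\in Q+B_\rho}3^m\left|(\nabla\cdot j_{m+i})(3^mx)\right|>m^{1/16}\,3^{-i/2}.
\]
A point of $\R^d$ is good if it belongs to no bad cube.
\end{definition}

\begin{lemma}\label{L:Bad}
There are $\chi=\chi(d)$ and a deterministic $m_0$ such that the following hold for $m\geq m_0$.
\begin{enumerate}
\item If $x$ is good, then $\err_z(A_m)\leq2\delta_m$ for some $z$ with $|x-z|\leq\sqrt d$.
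\item For every finite family $\mathcal F$ of distinct cubes,
\[
\PP(\text{all cubes of $\mathcal F$ are bad})\leq q_m^{\sum_{Q\in\mathcal F}\ell(Q)/\chi}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z\in\mathbb Z^d$ lies in no bad cube of generation $i\geq1$. Summing over $i$, we see that the drifts of $A_m$ and $A_m^\flat$ differ in $B(z,\rho)$ by at most
\[
Cm^{1/16}/D_m\leq Cm^{-3/16}\sqrt{\kappa_m}.
\]
Lemma \ref{L:Stability} applies in both directions. It gives
\begin{equation}\label{Eq:Compare}
|\err_z(A_m)-\err_z(A_m^\flat)|\leq Cm^{-3/16}\qquad\text{if one of the two errors is at most }1 .
\end{equation}
Taking for $z$ the center of a unit cube that contains $x$, we obtain (1).

For $i\geq1$, the set $3^m(Q+B_\rho)$ is covered by a bounded number of cubes of side $3^{m+i}$. By Condition \ref{A:Field}(2), a cube of generation $i\geq1$ is therefore bad with probability at most $C\exp(-cm^{1/8}3^i)$. By (\ref{Eq:Compare}) and Proposition \ref{P:ABK}, for large $m$ a cube of generation $0$ is bad with probability at most
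\[
C\exp(-m^{1/4}/C)+\sum_{i\geq1}C\exp(-cm^{1/8}3^i).
\]
So, for large $m$, every cube $Q$ is bad with probability at most $q_m^{\ell(Q)}$.

Different generations depend on disjoint sets of the fields $j_n$, so they are independent. By Condition \ref{A:Field}(1), each generation splits into $\chi(d)$ classes, within each of which the cubes are bad independently. In each generation, keep only the class that contains the most members of $\mathcal F$. This proves (2).
\end{proof}

A chain is a finite sequence $Q_1,\ldots,Q_n$ of cubes with $\operatorname{dist}(Q_i,Q_{i+1})\leq1$ for all $i<n$. The generations are arbitrary, and repetitions are allowed. The weight of the chain is $\sum_i\ell(Q_i)$. Its bad weight is the sum of the sides of the distinct bad cubes that occur in it.

For $\eps>0$ and an integer $N\geq1$, let $G(m,N,\eps)$ be the following event: every chain whose first cube meets $\bar B_N$ has bad weight at most $\eps(w+N)$, where $w$ is its weight. We estimate its probability by a Peierls argument.

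\begin{lemma}\label{L:Chains}
For every $\eps>0$, all sufficiently large $m$ and all $N\geq1$,
\begin{equation}\label{Eq:Chains}
\PP\left(G(m,N,\eps)^c\right)\leq q_m^{\eps N/(2\chi)} .
\end{equation}
Consequently, almost surely there is $m_1$ such that $G(m,N,\eps)$ holds for all $m\geq m_1$ and all $N\geq1$.
\end{lemma}

\begin{proof}
We count the chains of weight $w$ whose first cube meets $\bar B_N$. There are at most $2^w$ possible sequences of sides. Once the sides are fixed, there are at most $CN^d$ choices for $Q_1$. Given $Q_i$, there are at most $(5\ell(Q_i))^d\leq C_1^{\ell(Q_i)}$ choices for $Q_{i+1}$, where $C_1=C_1(d)$. The cubes of a given chain have at most $2^w$ subfamilies. By Lemma \ref{L:Bad}(2),
\[
\PP\left(G(m,N,\eps)^c\right)\leq CN^d\sum_{w\geq1}(4C_1)^w\,q_m^{\eps(w+N)/\chi}.
\]
This implies (\ref{Eq:Chains}) for large $m$. The right side of (\ref{Eq:Chains}) is summable over the pairs $(m,N)$, so the last assertion follows from the Borel--Cantelli lemma.
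\end{proof}

\section{Quenched upper and lower bounds}\label{S:Bounds}

All three theorems will follow from the next proposition. Let $\gamma=\gamma(d)$ be the exponent in Lemma \ref{L:Nash}, and put $\gamma_0=2\gamma+3$.

\begin{proposition}\label{P:Bounds}
Let $\eta\in(0,1)$ and $M\geq1$, and write $S=S(T,R)$. Almost surely there is $S_0<\infty$ such that the following hold whenever $\min(T/R,S)\geq S_0$, $|x|,|y|\leq MR$ and $0\leq a\leq M$:
\begin{align}
P_x\Big(\sup_{s\leq T}|X_s-x|\geq aR\Big)&\leq\exp\Big\{-S\Big(\frac{a^2}4-\eta\Big)\Big\},\label{Eq:Upper}\\
P_x\left(|X_T-y|<\eta R\right)&\geq\exp\Big\{-S\Big(\frac{|x-y|^2}{4R^2}+\eta\Big)\Big\}.\label{Eq:Lower}
\end{align}
If in addition $S\geq(\log T)^{\gamma_0}$, then
\begin{equation}\label{Eq:Pointwise}
p_T(x,y)\geq\exp\Big\{-S\Big(\frac{|x-y|^2}{4R^2}+\eta\Big)\Big\}.
\end{equation}
Moreover, let $\Omega(T,R)$ be the event that (\ref{Eq:Upper}) fails for some $|x|\leq MR$ and $0\leq a\leq M$. Then
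\begin{equation}\label{Eq:Superexp}
S^{-1}\log\PP(\Omega(T,R))\to-\infty\qquad\text{as }\min(T/R,S)\to\infty .
\end{equation}
\end{proposition}

\subsection{Choice of the scale}

We first fix $\eps\in(0,1/4)$, small in terms of $\eta$ and $M$. We then fix $K\geq8K_0/\sqrt\eta$, large in terms of $\eta$ and $M$, where $K_0=K_0(\eps)$ comes from Lemma \ref{L:Block}. That lemma will be used with $K_1=16MK$. In this section $o(1)$ refers to the limit $\min(T/R,S)\to\infty$, with $\eps$, $K$ and $M$ fixed.

Define the integer $m$ by
\[
3^m\leq K\,D(T/R)\,T/R<3^{m+1}.
\]
Then $m\to\infty$ and $D_m/D(T/R)\to1$. In particular, $2\delta_m$ is eventually smaller than the number $\delta$ in Lemma \ref{L:Block}. For the process $X^m$, the length, the time and the velocity become
\[
\hat R=3^{-m}R,\qquad\hat T=9^{-m}D_mT,\qquad h=\hat R/\hat T .
\]
When $T/R$ is large, we have
\begin{equation}\label{Eq:Scales}
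S/K\leq\hat R\leq3S/K,\qquad K/4\leq h\leq2K,\qquad h\hat R=\hat R^2/\hat T=(1+o(1))S .
\end{equation}
Put $N=\lceil M\hat R\rceil$, $\hat x=3^{-m}x$ and $\hat y=3^{-m}y$. The points $\hat x$ and $\hat y$ lie in $\bar B_N$.

\subsection{Proof of (\ref{Eq:Upper}) and (\ref{Eq:Superexp})}

As in Barlow's heat kernel bounds on percolation clusters \cite{Barlow}, we multiply estimates for successive exit times from good regions. To keep the sharp constant, we have to show that almost the whole distance is covered in such regions. We prove that (\ref{Eq:Upper}) holds on $G(m,N,\eps)$ once $\min(T/R,S)$ exceeds a deterministic threshold. The bound is trivial for $a<\sqrt\eta$, so assume that $a\geq\sqrt\eta$.

Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $X^m$ is at distance $1$ from $x_i=X^m_{\sigma_i}$. Let $g_i$ be the number of good points among $x_0,\ldots,x_{i-1}$. Take $\sqrt\lambda=ah/2$, which lies in $[K_0,K_1]$. By Lemma \ref{L:Bad}(1), the bound (\ref{Eq:BlockUpper}) and the strong Markov property,
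\begin{equation}\label{Eq:Supermartingale}
\exp\big\{-\lambda\sigma_i+(1-\eps)\sqrt\lambda\,g_i\big\},\qquad i\geq0,
\end{equation}
is a supermartingale.

On the event in (\ref{Eq:Upper}), there is an index $n$ with $\sigma_n\leq\hat T$ and $|x_n-x_0|\geq a\hat R-1>0$. We claim that
\begin{equation}\label{Eq:GoodSteps}
g_n\geq a\hat R-1-4(\sqrt d+1)\eps N .
\end{equation}
This is clear if $g_n\geq N$. Suppose that $g_n<N$, and build a chain as follows, starting from $i=0$.
\begin{itemize}
\item If $x_i$ is good, append a unit cube containing it, and pass to $i+1$.
\item Otherwise append a bad cube $Q$ containing $x_i$, and pass to $1+\max\{l<n:x_l\in Q\}$.
\end{itemize}
Stop on reaching the index $n$. Consecutive cubes are at distance at most $1$, and no bad cube is appended twice. If $\beta$ is the bad weight of this chain, its weight is at most $g_n+\beta$. On $G(m,N,\eps)$ we have $\beta\leq\eps(g_n+\beta+N)$, and hence $\beta\leq4\eps N$. A step of the first kind moves the position by $1$. A step of the second kind moves it by at most $\sqrt d\,\ell(Q)+1$. Therefore $|x_n-x_0|\leq g_n+(\sqrt d+1)\beta$, which proves (\ref{Eq:GoodSteps}).

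We now apply the maximal inequality to the positive supermartingale (\ref{Eq:Supermartingale}). It shows that the logarithm of the probability in (\ref{Eq:Upper}) is at most
\[
\lambda\hat T-(1-\eps)\sqrt\lambda\,\big(a\hat R-1-4(\sqrt d+1)\eps N\big)\leq-h\hat R\Big(\frac{a^2}4-CM^2\eps-o(1)\Big).
\]
By (\ref{Eq:Scales}) and the choice of $\eps$, this gives (\ref{Eq:Upper}) on $G(m,N,\eps)$. Lemma \ref{L:Chains} now yields the almost sure statement. It also yields (\ref{Eq:Superexp}), because $N\geq S/K$ and $q_m\to0$. \qed

\subsection{Proof of (\ref{Eq:Lower}) and (\ref{Eq:Pointwise})}

The cost of crossing a region where homogenization fails is measured by the stationary fields
\[
\Lambda_m(z)=\kappa_m^{-1}+\sup_{z'\in B(z,6)}|k_m(z')-k_m(z)|,\qquad F_m(z)=\Lambda_m(z)^\gamma\,1_{\{\err_z(A_m)>\delta_m\}} .
\]
We take $m$ so large that $\kappa_m\leq1$. Define
\[
\mu_m=\sup_{r\geq1}\Big(\frac1{|B_r|}\int_{B_r}F_m^{2d}\Big)^{1/(2d)},\qquad\mu'_m=\sup_{r\geq1}\Big(\frac1{|B_r|}\int_{B_r}\Lambda_m^{2d\gamma}\Big)^{1/(2d)} .
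\]

\begin{lemma}\label{L:Maximal}
Almost surely, $\mu_m\to0$ and $\mu'_m\leq m^{\gamma+1}$ for all large $m$.
\end{lemma}

\begin{proof}
With supremum norms taken over $B_{6\cdot3^m}$, we have
\[
\Lambda_m(0)\leq\frac{D_m}\nu+\frac C{D_m}\Big(\sum_{n\leq m}\|j_n\|+\sum_{n>m}3^m\|\nabla j_n\|\Big).
\]
By Condition \ref{A:Field}(2), each term of the first sum is a maximum of at most $C3^{md}$ variables with uniformly Gaussian tails. Its $L^p(\PP)$ norm is at most $C_p\sqrt m$. The terms of the second sum have norms at most $C_p3^{m-n}$. Thus $\|\Lambda_m(0)\|_{L^p(\PP)}\leq C_pm$ for every $p<\infty$. Proposition \ref{P:ABK} and the Cauchy--Schwarz inequality then show that $\sum_m\EE F_m(0)^{2d}<\infty$.

Wiener's maximal ergodic inequality \cite{Wiener} gives, for $u>0$,
\[
\PP(\mu_m>u)\leq Cu^{-2d}\,\EE F_m(0)^{2d},\qquad\PP(\mu'_m>m^{\gamma+1})\leq Cm^{-2d}.
\]
Both bounds are summable in $m$, and the Borel--Cantelli lemma completes the proof.
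\end{proof}

In the rest of this section, $C'$ denotes constants that may also depend on $\eps$, $K$ and $M$. Put $J=4N$ and $s=\hat T/J$. By (\ref{Eq:Scales}), eventually
\[
4M\hat R\leq J\leq8M\hat R,\qquad K_0\leq1/s\leq K_1 .
\]
For $\zeta\in B(\frac12(\hat x+\hat y),\eps\hat R)$, divide each of the segments $[\hat x,\zeta]$ and $[\zeta,\hat y]$ into $J/2$ equal parts. This gives points $y_0=\hat x,y_1,\ldots,y_J=\hat y$ in $B_{2N}$, with
\[
|y_{i+1}-y_i|\leq L:=\frac{|\hat x-\hat y|+2\eps\hat R}J\leq1 .
\]

Let $x'\in B(y_i,\eps)$ and $z\in B(y_i,1)$. We claim that
\begin{equation}\label{Eq:OneStep}
P\big(X^m_s\in B(y_{i+1},\eps)\,\big|\,X_0^m=x'\big)\geq\frac14\exp\Big\{-\frac{(L+\eps)^2}{4s}-C'F_m(z)\Big\}.
\end{equation}
If $\err_z(A_m)\leq\delta_m$, this follows from (\ref{Eq:BlockLower}), since $|x'-z|\leq1+\eps\leq\sqrt d$. Otherwise we apply Lemma \ref{L:Nash} in $B(z,6)$ to the matrix $k_m-k_m(z)$. Both $x'$ and $B(y_{i+1},\eps)$ lie in $B(z,3)$, so the probability is at least
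\[
|B_\eps|\exp\{-C(\Lambda_m(z)/s)^\gamma\}\geq\exp\{-C'F_m(z)\}.
\]
This proves (\ref{Eq:OneStep}). Since $z$ is arbitrary, we may replace $F_m(z)$ there by $\bar F_m(y_i)$, the average of $F_m$ over $B(y_i,1)$. The Markov property now gives
\begin{equation}\label{Eq:Product}
-\log P_x\left(|X_T-y|<\eps3^m\right)\leq\frac{(|\hat x-\hat y|+10M\eps\hat R)^2}{4\hat T}+J\log4+C'\sum_{i=0}^{J-1}\bar F_m(y_i).
\end{equation}

It remains to choose $\zeta$. We average over it and use a moment of order larger than $d$, a device familiar from stationary first passage percolation \cite{Boivin}. Let $\zeta$ be uniformly distributed in its ball. For $0<i<J$, put $i'=\min(i,J-i)$. Then $y_i$ is uniformly distributed in a ball of radius at least $\eps i'/(4M)$. By Jensen's inequality, the mean of $\bar F_m(y_i)$ is at most
\[
C'\Big((i')^{-d}\int_{B_{3N}}F_m^{2d}\Big)^{1/(2d)}\leq C'(N/i')^{1/2}\mu_m .
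\]
In the same way, $\bar F_m(y_0)\leq C'N^{1/2}\mu_m$. Summing over $i$, we find a point $\zeta$ for which
\[
\sum_{i=0}^{J-1}\bar F_m(y_i)\leq C'N\mu_m=o(S).
\]
The last equality follows from Lemma \ref{L:Maximal}, and it is uniform in $x$ and $y$. By (\ref{Eq:Scales}), the right side of (\ref{Eq:Product}) is then at most
\begin{equation}\label{Eq:Total}
S\Big(\frac{|x-y|^2}{4R^2}+CM^2\eps+\frac{CM}K+o(1)\Big).
\end{equation}
Eventually $\eps3^m\leq\eta R$, because $\hat R\to\infty$. By the choice of $\eps$ and $K$, this proves (\ref{Eq:Lower}).

For (\ref{Eq:Pointwise}), we treat the last of the $J$ steps differently. By the definition of $\mu'_m$, there is $z\in B(\hat y,1)$ with $\Lambda_m(z)^\gamma\leq CN^{1/2}\mu_m'$. By Lemmas \ref{L:Nash} and \ref{L:Maximal}, the transition density of $X^m$ in time $s$, from any point of $B(y_{J-1},\eps)$ to $\hat y$, is at least $\exp\{-C'N^{1/2}m^{\gamma+1}\}$. Returning to the original variables multiplies the density by $3^{-md}$. So $-\log p_T(x,y)$ exceeds (\ref{Eq:Total}) by at most
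\[
C'S^{1/2}m^{\gamma+1}+md\log3 .
\]
In our limit $R\to\infty$ and $T\to\infty$, so $m\leq C'\log T$. The last display is therefore $o(S)$ when $S\geq(\log T)^{2\gamma+3}$. This completes the proof of Proposition \ref{P:Bounds}. \qed

\section{Proof of Theorems \ref{T:Tails} and \ref{T:LDP}}\label{S:ProofLDP}

By Condition \ref{A:Field}(3), Proposition \ref{P:Bounds} also holds for the drift $-b$. For the quenched statements, we fix an environment in which its almost sure conclusions hold for both drifts, for all rational $\eta$ and all integers $M$.

\begin{proof}[Proof of Theorem \ref{T:Tails}]
For (1), take $(T,R)=(t,r)$ and start at the origin. Apply (\ref{Eq:Upper}) with $a=1$, and (\ref{Eq:Lower}) with $|y|=(1+\eta)r$. Since $\eta$ can be taken arbitrarily small, (1) follows.

In the range of (2), $S=S(t,|x|)$ is at least $(\log t)^{\gamma_0}$ for large $t$. The lower bound is therefore given by (\ref{Eq:Pointwise}). For the upper bound, fix a rational $\eps\in(0,1/4)$ and write
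\[
p_t(0,x)=\int p_{(1-\eps^2)t}(0,y)\,p^*_{\eps^2t}(x,y)\,dy .
\]
Every $y$ satisfies $|y|\geq(1-\eps)|x|$ or $|y-x|\geq\eps|x|$. By (\ref{Eq:NashUpper}), both kernels are at most $1$ for large $t$. Writing $P^*$ for the law with drift $-b$, we get
\[
p_t(0,x)\leq P_0\Big(\sup_{s\leq t}|X_s|\geq(1-\eps)|x|\Big)+P^*_x\big(|X_{\eps^2t}-x|\geq\eps|x|\big).
\]
Apply (\ref{Eq:Upper}) with $\eta=\eps^3$ to both terms, using $(T,R)=(\eps^2t,|x|)$ for the second. Since $S(\eps^2t,|x|)=(1+o(1))\eps^{-2}S$ as $t/|x|\to\infty$, each term is at most $\exp\{-S(1/4-2\eps)\}$. As $\eps$ is arbitrary, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LDP}]
For $\phi\in\mathcal C_0$ and an integer $J\geq1$, put $\Delta_i\phi=\phi(\frac{i+1}J)-\phi(\frac iJ)$ and
\[
I_J(\phi)=\frac J4\sum_{i=0}^{J-1}|\Delta_i\phi|^2,\qquad\omega_J(\phi)=\max_{0\leq i<J}\ \sup_{i/J\leq s\leq(i+1)/J}|\phi(s)-\phi(i/J)| .
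\]
Recall that $I=\sup_JI_J$. We apply Proposition \ref{P:Bounds} to the pairs $(T_n/J,R_n)$, for which $S(T_n/J,R_n)=(1+o(1))JS_n$.

We begin with exponential tightness. For $a,\delta>0$, the Markov property gives
\[
P_{x_n}(\omega_J(\xi_n)\geq\delta)\leq P_{x_n}(\|\xi_n\|\geq a)+J\sup_{|y-x_n|\leq aR_n}P_y\Big(\sup_{s\leq T_n/J}|X_s-y|\geq\delta R_n\Big).
\]
Using (\ref{Eq:Upper}) and taking $a$ large, we obtain
\begin{equation}\label{Eq:Modulus}
\limsup_{n\to\infty}S_n^{-1}\log P_{x_n}(\omega_J(\xi_n)\geq\delta)\leq-J\delta^2/4 .
\end{equation}
The right side tends to $-\infty$ as $J\to\infty$. By the Arzel\`a--Ascoli theorem, the sequence $\xi_n$ is exponentially tight.

Next, fix $\phi\in\mathcal C_0$. The Markov property and (\ref{Eq:Upper}) give
\[
\limsup_{n\to\infty}S_n^{-1}\log P_{x_n}(\|\xi_n-\phi\|\leq\delta)\leq-\frac J4\sum_{i=0}^{J-1}\big(|\Delta_i\phi|-2\delta\big)_+^2 .
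\]
Letting $\delta\downarrow0$ and optimizing over $J$, we find
\begin{equation}\label{Eq:LocalUpper}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}S_n^{-1}\log P_{x_n}(\|\xi_n-\phi\|\leq\delta)\leq-I(\phi).
\end{equation}

For the lower bound, suppose that $I(\phi)<\infty$ and fix $\delta>0$. Choose $J$ so that $\omega_J(\phi)<\delta$ and $J\delta^2/4>I(\phi)$. For $0<\delta'\leq\delta$, let $H_n(\delta')$ be the event that $|\xi_n(i/J)-\phi(i/J)|<\delta'$ for all $i\leq J$. By the Markov property and (\ref{Eq:Lower}),
\[
\liminf_{n\to\infty}S_n^{-1}\log P_{x_n}(H_n(\delta'))\geq-\frac J4\sum_{i=0}^{J-1}\big(|\Delta_i\phi|+\delta'\big)^2 .
\]
Letting $\delta'\downarrow0$, we see that the corresponding lower limit for $H_n(\delta)$ is at least $-I_J(\phi)\geq-I(\phi)$. By (\ref{Eq:Modulus}), this remains true after removing the event $\{\omega_J(\xi_n)\geq\delta\}$. Hence
\begin{equation}\label{Eq:LocalLower}
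\liminf_{n\to\infty}S_n^{-1}\log P_{x_n}(\|\xi_n-\phi\|<3\delta)\geq-I(\phi).
\end{equation}
Exponential tightness, (\ref{Eq:LocalUpper}) and (\ref{Eq:LocalLower}) imply (1), see \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

We turn to (2). For fixed $J$, $\delta$, $a$ and $\eta$, the estimates leading to (\ref{Eq:Modulus}) and (\ref{Eq:LocalUpper}) use (\ref{Eq:Upper}) only for the pairs $(T_n,R_n)$ and $(T_n/J,R_n)$. By (\ref{Eq:Superexp}), the environments in which these bounds fail are superexponentially rare at speed $S_n$. So (\ref{Eq:Modulus}) and (\ref{Eq:LocalUpper}) hold for the averaged measure. Finally, for every $\eta>0$, the quenched bound (\ref{Eq:LocalLower}) shows that
\[
P_0(\|\xi_n-\phi\|<3\delta)\geq e^{-S_n(I(\phi)+\eta)}
\]
with $\PP$-probability tending to one. Taking expectations gives the averaged lower bound.
\end{proof}

\section{Proof of Theorem \ref{T:LIL}}\label{S:ProofLIL}

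We follow the usual derivation of Strassen's theorem \cite{Strassen} from a large deviations principle, with the Markov property in place of independent increments. Fix an environment as in Theorem \ref{T:LDP}(1), and write $\xi^T(s)=X_{sT}/R(T)$. Since $D(T/R(T))\sim(c_*\log T)^{1/2}$, we have
\[
S(T,R(T))\sim4\log\log T .
\]
For $\theta>1$, put $T_n=\theta^n$ and $R_n=R(T_n)$. This sequence is moderate, $S_n\sim4\log n$ and $R_n/R_{n-1}\to\sqrt\theta$. Note that $\mathcal K=\{I\leq1/4\}$.

Let $\delta>0$. The infimum of $I$ over the closed set $\{\operatorname{dist}(\cdot,\mathcal K)\geq\delta\}$ is larger than $1/4$, because the level sets of $I$ are compact. By Theorem \ref{T:LDP} and the Borel--Cantelli lemma, almost surely $\operatorname{dist}(\xi^{T_n},\mathcal K)<\delta$ for all large $n$. For $T\in[T_{n-1},T_n]$ and large $n$, we have
\[
\xi^T(s)=\frac{R_n}{R(T)}\,\xi^{T_n}(sT/T_n),\qquad1\leq\frac{R_n}{R(T)}\leq\theta .
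\]
The set $\mathcal K$ lies in the unit ball, and it is stable under $\phi\mapsto\phi(u\,\cdot)$ for $0\leq u\leq1$. Hence $\operatorname{dist}(\xi^T,\mathcal K)\leq\theta\delta+\theta-1$ for all large $T$. Letting $\delta\downarrow0$ and $\theta\downarrow1$ along sequences, we conclude that
\begin{equation}\label{Eq:Cluster}
\operatorname{dist}(\xi^T,\mathcal K)\to0\qquad\text{almost surely.}
\end{equation}
This gives relative compactness, and it shows that all limit points lie in $\mathcal K$.

Conversely, fix $\phi$ with $I(\phi)<1/4$, and fix $\delta>0$ and $\theta\geq9$. Let $H_n$ be the event
\[
\sup_{0\leq s\leq1-1/\theta}\left|\frac{X_{T_{n-1}+sT_n}-X_{T_{n-1}}}{R_n}-\phi(s)\right|<\delta .
\]
It is determined by the path up to time $T_n$. By (\ref{Eq:Cluster}), almost surely for all large $n$,
\begin{equation}\label{Eq:Past}
\sup_{t\leq T_{n-1}}|X_t|\leq3\theta^{-1/2}R_n\leq R_n .
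\end{equation}
Theorem \ref{T:LDP}(1) holds for every sequence of starting points in $\bar B_{R_n}$, so its lower bound is uniform over these points. Since $4I(\phi)<1$, the Markov property shows that, almost surely for all large $n$,
\[
P_0\big(H_n\,\big|\,X_t,\ t\leq T_{n-1}\big)\geq1/n .
\]
By L\'evy's conditional Borel--Cantelli lemma, infinitely many of the events $H_n$ occur. On $H_n$, the bound (\ref{Eq:Past}) and the inequality $|\phi(s)-\phi(s')|\leq|s-s'|^{1/2}$ give
\[
\|\xi^{T_n}-\phi\|\leq\delta+4\theta^{-1/2}.
\]
Now let $\delta\downarrow0$ and $\theta\uparrow\infty$ along sequences, and let $\phi$ run through a countable dense subset of $\{I<1/4\}$. It follows that, almost surely, every element of $\mathcal K$ is a limit point. The last assertion of the theorem holds because $\max_{\phi\in\mathcal K}|\phi(1)|=1$. \qed

\appendix

\section{A lower bound for the heat kernel}\label{S:Nash}

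The method of this appendix is due to Nash \cite{Nash}, see also \cite{FaS,Osada}. We give the details because we need a local estimate whose exponent is polynomial in the ellipticity ratio. Here all constants depend only on $d$.

\begin{lemma}\label{L:Nash}
There are $C,\gamma\in[1,\infty)$ with the following property. Let $0<\kappa\leq1$, let $k\in C^{1,1}(\bar B_6)$ be antisymmetric, and put $\Lambda=\kappa^{-1}+\sup_{B_6}|k|$. Let $g_t(x,y)$ be the transition density of the diffusion with generator $\nabla\cdot(\kappa I+k)\nabla$, killed on leaving $B_6$. Then
\[
g_t(x,y)\geq\exp\left\{-C(\Lambda/t)^\gamma\right\}\qquad\text{for all }x,y\in B_3\text{ and }0<t\leq1 .
\]
\end{lemma}

\begin{proof}
Fix $x\in B_3$ and put $u(t,z)=g_t(x,z)$. For $t>0$, this is a positive classical solution of $\partial_tu=\nabla\cdot(\kappa I-k)\nabla u$ in $B_6$, and it vanishes on $\partial B_6$. Its mass is at most $1$. By (\ref{Eq:NashUpper}), $u\leq C(\Lambda/t)^{d/2}$.

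We first show that half of the mass stays in $B_4$ for a polynomially short time. Let $\Phi(u)=(1+u)\log(1+u)-u$, so that $0\leq\Phi(u)\leq u\log(1+u)$. Since $k$ is antisymmetric,
\[
\frac d{dt}\int_{B_6}\Phi(u)=-\kappa\int_{B_6}\frac{|\nabla u|^2}{1+u}.
\]
For $t\leq1$, the Cauchy--Schwarz inequality therefore gives
\[
\int_t^{2t}\!\!\int_{B_6}|\nabla u|\leq\Big(Ct\,\Lambda\log(2\Lambda/t)\Big)^{1/2}\leq C\Lambda t^{1/4}.
\]
Summing over dyadic intervals, we get $\int_0^t\int_{B_6}|\nabla u|\leq C\Lambda t^{1/4}$. Test the equation with a smooth function with values in $[0,1]$ that equals $1$ on $B_3$ and is supported in $B_4$. This gives
\begin{equation}\label{Eq:Mass}
\int_{B_4}u(t,z)\,dz\geq1-C\Lambda^2t^{1/4}\geq\tfrac12\qquad\text{for }t\leq t_*:=c\Lambda^{-8}.
\end{equation}

Next, let $\psi$ be the probability density proportional to $(25-|z|^2)_+^2$. It is bounded below on $B_4$, and $|\nabla\psi|^2\leq C\psi$. It satisfies the weighted Poincar\'e inequality
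\[
\int\Big(f-\int f\psi\Big)^2\psi\leq C\int|\nabla f|^2\psi,
\]
see \cite{Moser}. Put $G(t)=\int\psi\log u(t,\cdot)$. Integration by parts and Young's inequality give
\begin{align*}
G'(t)&=\kappa\int\psi|\nabla\log u|^2-\int\nabla\psi\cdot(\kappa I-k)\nabla\log u\\
&\geq\frac\kappa2\int\psi|\nabla\log u|^2-C\Lambda^3\geq\frac c\Lambda\int\psi\,(\log u-G)^2-C\Lambda^3 .
\end{align*}
Fix $s\leq t_*$, and put $\Theta=\Lambda/s$ and $c_0=1/(4|B_4|)$. Let $t\in[s/2,s]$. By (\ref{Eq:Mass}) and the upper bound on $u$, the set $\{z\in B_4:u(t,z)\geq c_0\}$ has measure at least $c\,\Theta^{-d/2}$. Thus $v=\log c_0-G$ satisfies
\[
v'\leq-\alpha v_+^2+C\Lambda^3\quad\text{on }[s/2,s],\qquad\text{where }\alpha=c\,\Theta^{-d/2-1}.
\]
The function $(\alpha(t-s/2))^{-1}+(C\Lambda^3/\alpha)^{1/2}$ is a supersolution of this inequality, and it is infinite at $t=s/2$. By comparison,
\[
G(s)\geq-C\,\Theta^{d/2+2}.
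\]

Replacing $k$ by $-k$ gives the same bound for $\int\psi(z)\log g_s(z,y)\,dz$ when $y\in B_3$. By Jensen's inequality, for all $x,y\in B_3$,
\[
g_{2s}(x,y)\geq c\int\psi(z)\,g_s(x,z)\,g_s(z,y)\,dz\geq\exp\big\{-C(\Lambda/s)^{d/2+2}\big\}.
\]
Finally, let $t\leq1$, and put $n=\lceil1/t_*\rceil\leq C\Lambda^8$ and $s=t/(2n)$. Apply the Chapman--Kolmogorov equation with $n$ steps of length $2s$, keeping all intermediate points in $B_3$. We obtain
\[
g_t(x,y)\geq\exp\big\{-Cn\,(n\Lambda/t)^{d/2+2}\big\}.
\]
This proves the lemma with $\gamma=8+9(d/2+2)$.
\end{proof}

\end{document}
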